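\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\rat}{d_{\mathrm{RAT}}}

\begin{document}
\title{Safe manipulation of Condorcet-consistent voting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The RAT-degree of a voting rule is the least number of ballots that a voter must see before she can manipulate without risk.
For all numbers $n\ge3$ of voters and $m\ge3$ of alternatives, we determine the largest RAT-degree of a Condorcet-consistent rule to within four ballots.
It equals $n-1$, the most that the Gibbard--Satterthwaite theorem permits, when $m\ge5$, and it is at least $n-5$ when $m=4$ or $n$ is even.
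With three alternatives and odd $n$, it is $3n/4+O(1)$.
The upper bound uses no further axiom, and an explicit anonymous rule gives the lower bound.
Monotonicity reduces this last value to exactly $(n-1)/2$.
For odd $n$ and every $m$, this is also the RAT-degree of the Copeland, Kemeny, Slater, and top cycle rules.
With at least $41$ alternatives, however, degree $n-1$ is attained by a Condorcet-consistent rule that is anonymous, monotonic, and Pareto efficient.
\end{abstract}

\section{Introduction}

Every onto, non-dictatorial voting rule with three or more alternatives can be manipulated \citep{G73,S75}.
The manipulator in this theorem knows all other ballots.
A voter who knows only some of them may find that each lie that could help her could also hurt her.
A designer who cannot remove manipulation may therefore try to make it depend on as much information as possible.

\citet{HST25} measure this information by the RAT-degree.
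A misreport is a safe manipulation if, given the observed ballots, it sometimes improves the outcome and never worsens it.
The RAT-degree is the least number of observed ballots at which one exists.
For the classes of voting rules studied so far, the best value is about half the electorate.
\citet{HST25} find this for positional rules, among which plurality is best.
\citet{Y26} proves a ceiling of $\lceil n/2\rceil$ for anonymous, unanimous, winner monotonic tops-only rules, and shows that those which respect absolute majorities meet it exactly.
These results leave open whether one half is a limit of majority rule itself or only of these classes.

We answer this question for Condorcet consistency, the standard majoritarian requirement on ranked ballots.
Theorem~\ref{thm:main} determines the best RAT-degree of a Condorcet-consistent rule, to within four, for all numbers of voters and alternatives.
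With five or more alternatives, a single unseen ballot can make every profitable lie risky.
With four alternatives, or with an even electorate, five unseen ballots suffice.
The setting of Condorcet's paradox, three alternatives and an odd electorate, is different.
There, every Condorcet-consistent rule can be safely manipulated by a voter who knows three quarters of the other ballots, and the fraction three quarters is optimal.

We then add monotonicity.
With three alternatives and odd $n$, all monotonic Condorcet-consistent rules have the same RAT-degree, $(n-1)/2$ (Theorem~\ref{thm:mono}).
This gives the exact degree of several classical rules for any number of alternatives (Corollary~\ref{cor:smith}).
Yet monotonicity does not impose a ceiling of one half in general.
With enough alternatives, degree $n-1$ is compatible with Condorcet consistency, monotonicity, anonymity, and Pareto efficiency together (Theorem~\ref{thm:many}).
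Additional alternatives thus make resistance to manipulation easier to achieve.

Safe manipulations are the dominating manipulations of \citet{CWX11} for a particular kind of information set.
Their Theorem~1 concerns Condorcet-consistent rules when no ballot is known, and the easy lower bound in our Theorem~\ref{thm:mono} adapts its argument.
\citet{SG26} study the RAT-degree of committee elections.
\citet{B26} bound the manipulability of Condorcet-consistent rules under another measure, the number of additional truthful votes that a lie is worth.

Our constructions borrow three ideas.
Making the outcome very sensitive to each report is the idea behind the volatile priorities of \citet{HST25} and the sum-modulo-three example of \citet{Y26}.
\citet{Ga76} observed, for set-valued rules, that manipulation is deterred by choosing the Condorcet winner when it exists and all alternatives otherwise.
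Letting a candidate's fate be decided outside its own block of a partition comes from impartial selection \citep{AFPT11,HM13}.
The difficulty here is that the unseen voters must steer a deterministic outcome without creating a Condorcet winner.
The three-quarters bound shows that this is not always possible.

\section{Preliminaries}

\subsection{Model}

There are $n\ge3$ voters, forming the set $N$, and $m\ge3$ alternatives, forming the set $X$.
Preferences and ballots are strict rankings of $X$, and $\mathcal L$ is the set of these rankings.
We write $abc$ for the ranking with $a$ first, $b$ second, and $c$ third.
A voting rule is a map $f:\mathcal L^n\to X$.

At a profile $P$, the \emph{margin} of $x$ over $y\ne x$ is the number of voters ranking $x$ above $y$ minus the number ranking $y$ above $x$.
We say that $x$ \emph{beats} $y$ if this margin is positive, and that $x$ \emph{blocks} $y$ if it is nonnegative.
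A \emph{Condorcet winner} beats every other alternative.
Hence there is no Condorcet winner exactly when every alternative is blocked.
We say that $x$ \emph{dominates} $y$ if all voters rank $x$ above $y$.

\subsection{RAT-degree}

Consider a voter $i$ with true ranking $R$ who has seen the ballots of a set $K\subseteq N\setminus\{i\}$ of \emph{known} voters.
Let $U$ be the set of remaining voters other than $i$.
A \emph{completion} is an element $Q\in\mathcal L^U$.
With the known ballots fixed, $(B,Q)$ denotes the profile at which $i$ casts $B$ and $U$ casts $Q$.

\begin{definition}
Let $R'\ne R$.
A completion $Q$ is a \emph{gain} if $R$ ranks $f(R',Q)$ above $f(R,Q)$, and a \emph{loss} if $R$ ranks $f(R,Q)$ above $f(R',Q)$.
The ballot $R'$ is a \emph{safe manipulation} if there is a gain and there is no loss.
\end{definition}

\begin{definition}[\citealp{HST25}]
The \emph{RAT-degree} $\rat(f)$ is the least value of $|K|$ over all situations in which a safe manipulation exists.
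It is $n$ if there are none.
\end{definition}

A safe manipulation remains one when a further ballot is revealed, provided that this ballot is taken from a gain.
Hence, for $0\le u\le n-1$, we have $\rat(f)\ge n-u$ if and only if there is no safe manipulation with $|U|=u$.

\begin{example}[Condorcet rule with a status quo]
Let $X=\{a,b,c\}$ and $n=2q+1$.
Let $f$ choose the Condorcet winner if it exists and $a$ otherwise.
Suppose that a voter with ranking $acb$ sees $q$ ballots $cab$ and reports $abc$.
Then $a$ beats $b$, so $b$ is never chosen.
If $a$ beats $c$, both reports give $a$.
If $c$ beats $a$, the truth gives $c$ and the lie gives $a$ or $c$.
The lie gives $a$ when all unseen ballots are $bca$.
Thus $\rat(f)\le(n-1)/2$.
\end{example}

\section{The optimal RAT-degree}

\subsection{Axioms}

Only the first axiom is imposed throughout.

\paragraph{Condorcet consistency:} If $x$ is the Condorcet winner at $P$, then $f(P)=x$.

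\paragraph{Anonymity:} Permuting the voters does not change the outcome.

\paragraph{Monotonicity:} If $f(P)=x$ and $P'$ is obtained by moving $x$ up one place in one ballot, then $f(P')=x$.

\paragraph{Pareto efficiency:} The alternative $f(P)$ is undominated at $P$.

\subsection{The bounds}

Let $D(n,m)$ be the largest RAT-degree of a Condorcet-consistent rule.

\begin{theorem}\label{thm:main}
For all $n\ge3$, the following hold.
\begin{enumerate}
\item[(i)] If $m=3$ and $n$ is odd, then
\[
\tfrac34(n-1)-3\le D(n,3)\le\tfrac34(n-1).
\]
\item[(ii)] If $m=3$ and $n$ is even, or if $m=4$, then $n-5\le D(n,m)\le n-1$.
\item[(iii)] If $m\ge5$, then $D(n,m)=n-1$.
\end{enumerate}
Each lower bound is achieved by an anonymous rule.
\end{theorem}

The upper bound in (i) has the following source.
Suppose that the majorities form the cycle $a\to b\to c\to a$, that the first two are won by one vote, and that all unseen voters report $abc$.
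Any change by these voters creates a Condorcet winner.
However many they are, the rule is then free at only one completion, and certain lies cannot be punished elsewhere.
When a quarter of the voters are unseen, the constraints from such profiles contradict one another.
A fourth alternative, or the possibility of a tie, gives the unseen voters room to move.

\subsection{Rules achieving the bounds}\label{sec:rules}

Identify $X$ with $\mathbb Z_m$, and give each ballot $B$ a code $\kappa(B)\in\mathbb Z_m$ as follows.
\begin{itemize}
\item If $m=3$, the code is the middle alternative of $B$.
\item If $m=4$, it is the number of pairs on which $B$ disagrees with a fixed reference ranking.
\item If $m\ge5$, it is the position of $B$ in the lexicographic list of the $(m-2)!$ ballots with the same first and second entries.
\end{itemize}
The \emph{checksum} of $P$ is $\sum_{j\in N}\kappa(P_j)\in X$.
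The rule $f^{\kappa}$ chooses the Condorcet winner if there is one, and the checksum otherwise.
It gives the lower bounds in (ii) and (iii).

For (i), write $n=2q+1$ and $\theta=\lfloor q/2\rfloor+1$.
Without a Condorcet winner, the three majorities form a cycle.
Call a ranking \emph{contrary} if it opposes two of them.
For the cycle $a\to b\to c\to a$, the contrary rankings are $cba$, $acb$, and $bac$.
Any two of these oppose a common majority, which has at most $q<2\theta$ opponents.
Hence at most one contrary ranking is cast by $\theta$ or more voters.
The rule $f^*$ applies the first of the following clauses that is available.
\begin{enumerate}
\item Choose the Condorcet winner.
\item If at least $\theta$ voters cast the same contrary ranking, choose its last alternative.
\item Choose the checksum.
\end{enumerate}
The second clause turns off the checksum at the profiles described after Theorem~\ref{thm:main}, where the unseen voters cannot move.

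\section{Monotonic rules}

The rules above make no attempt to respect monotonicity.
The cost of this axiom depends on the number of alternatives.

\subsection{Three alternatives}

\begin{theorem}\label{thm:mono}
Let $f$ be Condorcet consistent.
\begin{enumerate}
\item[(i)] If $n$ is odd, then $\rat(f)\ge(n-1)/2$.
\item[(ii)] If $m=3$, $n\ne4$, and $f$ is monotonic, then $\rat(f)\le\lfloor n/2\rfloor$.
\end{enumerate}
\end{theorem}

Thus, with three alternatives and an odd electorate, every monotonic way of resolving cycles has RAT-degree exactly $(n-1)/2$.
This includes rules that treat voters or alternatives unequally.

\subsection{Many alternatives}

\begin{theorem}\label{thm:many}
For all $n\ge3$ and $m\ge41$, there is a Condorcet-consistent, anonymous, monotonic, and Pareto efficient rule $f$ with $\rat(f)=n-1$.
\end{theorem}

A checksum can be reconciled with monotonicity if the checksum that elects an alternative ignores that alternative's position.
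We split the alternatives, apart from a status quo, into four blocks and compute one checksum from the rankings within each block.
When there is no Condorcet winner, an efficient default is chosen unless a challenger is named by the blocks containing neither the challenger nor the default.
The full definition is in Appendix~\ref{app:many}.

\section{Discussion}

\subsection{Smith independence and classical rules}

A nonempty set $Y\subseteq X$ is \emph{dominant} if each of its members beats each nonmember.
Many familiar rules disregard the alternatives outside a dominant set.

\paragraph{Smith independence:} If $Y$ is dominant at both $P$ and $P'$, and the two profiles have the same restriction to $Y$, then $f(P)=f(P')\in Y$.

\medskip
This axiom implies Condorcet consistency, and it carries the three-alternative bounds to every $m$.

\begin{corollary}\label{cor:smith}
Let $n$ be odd and $m\ge3$.
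If $f$ is Smith independent, then $\rat(f)\le\frac34(n-1)$.
If $f$ is also monotonic, then $\rat(f)=(n-1)/2$.
\end{corollary}

The sets of Copeland, Kemeny, Slater, and top cycle winners lie in every dominant set and depend only on the restriction to it.
Moreover, raising one of their members keeps it in the set and adds no new member.
With ties broken by a fixed priority, each of these rules therefore has RAT-degree $(n-1)/2$ for odd $n$.
Plurality does better, since its degree is at least $\lceil n/2\rceil$ \citep[Theorem~4]{Y26}.

\subsection{Scope and open cases}

Our rules are extremal examples, and we do not propose them for elections.
Corollary~\ref{cor:smith} shows that some of their unusual behavior is unavoidable.
For odd $n$, a monotonic Condorcet-consistent rule can exceed $(n-1)/2$ only by choosing, or reacting to, alternatives outside a dominant set.

We do not determine the exact values in Theorem~\ref{thm:main}(i) and (ii), or the best degree of a monotonic Condorcet-consistent rule for $4\le m\le40$.
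The number $41$ has not been optimized.
Finally, our ballots are strict rankings, whereas \citet{Y26} allows indifference below the top.

\begin{center}
\Large\textbf{Appendix}
\end{center}
\appendix
\section{Omitted Proofs}

\subsection{Two lemmas}

When $i$, $R$, $R'$, and the known ballots are fixed, ``the two ballots'' are $R$ and $R'$.
We write $B_1,B_2$ for them in either order.
A pair of alternatives is \emph{inverted} if they order it differently.
The following observation holds whichever ballot is truthful.

\begin{quote}
$(*)$ If $f(B_1,Q)=x$ and $f(B_2,Q)=y$, where $B_1$ ranks $x$ above $y$ and $B_2$ ranks $y$ above $x$, then $Q$ is a loss.
\end{quote}

In particular, for a Condorcet-consistent rule, a completion at which the two ballots give different Condorcet winners is a loss.

\begin{lemma}\label{lem:cases}
If $f$ is Condorcet consistent and $R'$ is a safe manipulation, then one of the following holds.

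\emph{Pivotal case.}
There are $Q$, $x$, and $y$ such that $x$ is the Condorcet winner at $(B_1,Q)$ and $y$ blocks $x$ at $(B_2,Q)$.
Here $B_1$ ranks $x$ above $y$ and $B_2$ ranks $y$ above $x$.
If each member of $U$ begins her ballot in $Q'$ with $x$ and $y$, ordered as in her ballot in $Q$, then $(B_1,Q')$ has Condorcet winner $x$ and $(B_2,Q')$ has none.

\emph{Nonpivotal case.}
At each completion, the two ballots give the same Condorcet winner or both give none.
The set $\mathcal N$ of completions of the second kind contains every gain.
\end{lemma}

\begin{proof}
By safety, the two ballots never give different Condorcet winners.
So if the nonpivotal case fails, some $(B_1,Q)$ has a Condorcet winner $x$ while $(B_2,Q)$ has none.
Let $y$ block $x$ at $(B_2,Q)$.
Since $x$ beats $y$ at $(B_1,Q)$, the ballots order this pair as stated.
Passing to $Q'$ preserves the margin of $x$ over $y$ and lowers no other margin of $x$.
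Hence $x$ is the Condorcet winner at $(B_1,Q')$ and not at $(B_2,Q')$.
By the first sentence, the latter profile has no other Condorcet winner.
\end{proof}

\begin{lemma}\label{lem:one}
Fix all ballots except that of voter $j$, and let $S$ be the set of alternatives that are Condorcet winners for some ballot of $j$.
Every member of $S$ is undominated, whatever $j$ reports.
Suppose that $S\ne\varnothing$, that $j$'s ballot $Q$ gives no Condorcet winner, and that $x$ is the highest member of $S$ in $Q$.
Then there is $y\notin S$, above $x$ in $Q$, such that no ballot ranking $y$ above $x$ and $x$ above the rest of $S$ gives a Condorcet winner.
\end{lemma}

\begin{proof}
A majority contains a voter other than $j$, which proves the first claim.
Next, a member of $S$ beats every alternative that $j$ ranks below it.
Let $y$ block $x$ when $j$ reports $Q$.
Then $y$ is above $x$ in $Q$, so $y\notin S$.
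Under a ballot of the stated form, $y$ still blocks $x$, and $x$ beats the rest of $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i): the upper bound}

\begin{proof}
Let $n=2q+1$ and $u=\lfloor(q+1)/2\rfloor$, so that $n-1-u=\lfloor3q/2\rfloor$.
Suppose that a Condorcet-consistent rule $f$ has no safe manipulation with $|U|=u$.

Call $P$ a \emph{corner} if the margins of $a$ over $b$ and of $b$ over $c$ are both $1$, $c$ beats $a$, and at least $u$ voters report $abc$.
Let $U$ consist of $u$ of these voters.
After any nontrivial change of their ballots, $c$ still beats $a$, and either $c$ beats $b$ or $b$ beats $a$.
The Condorcet winner is then $c$ if $c$ beats $b$, and $b$ otherwise.
This winner is unaffected if a voter outside $U$ also changes $cab$ to $cba$, or moves $c$ up one place past $a$.
For either change, that voter's two ballots therefore give the same outcome at every completion except $P_U$.
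A gain at $P_U$, in either direction, would be a safe manipulation.
This has two consequences.

\begin{enumerate}
\item[(1)] \emph{If someone reports $cab$ at a corner $P$, then $f(P)\ne c$.}
Changing that ballot to $cba$ makes $b$ the Condorcet winner.
If $f(P)=c$, a voter with ranking $cba$ would gain by reporting $cab$.
\item[(2)] \emph{If $P'$ arises from a corner $P$ by moving $c$ up one place past $a$ in one ballot, and $f(P),f(P')\in\{a,b\}$, then $f(P)=f(P')$.}
The two ballots agree on $\{a,b\}$, so different outcomes would give a gain in one direction.
\end{enumerate}
Both statements hold under any relabelling of the alternatives.

Choose $r,s\ge u$ with $r+s=q+1$, and consider these profiles of $n$ voters:
\[
\begin{array}{c|cccccc}
 & abc & cba & bca & bac & cab & acb\\ \hline
P^0 & s & s-1 & r & 0 & r & 0\\
P^1 & s & s-1 & r & 0 & 1 & r-1\\
P^2 & s & s-1 & 1 & r-1 & r & 0
\end{array}
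\]
Here $P^1$ is obtained from $P^0$ by changing $r-1$ ballots from $cab$ to $acb$, and $P^2$ by changing $r-1$ ballots from $bca$ to $bac$.
Make these changes one at a time.
Every profile along the way is a corner containing a ballot $cab$.
By (1) and (2),
\[
f(P^1)=f(P^0)=f(P^2)\ne c.
\]
At $P^1$ and $P^2$, all three margins around the cycle equal $1$.
At $P^1$, at least $u$ voters report $bca$ and someone reports $abc$, so a cyclic relabelling of (1) gives $f(P^1)\ne a$.
At $P^2$, at least $u$ voters report $cab$ and someone reports $bca$, so $f(P^2)\ne b$.
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i): the lower bound}

Call a set of completions \emph{rich} if $\sum_{j\in U}\kappa(Q_j)$ takes every value in $\mathbb Z_m$ on it.
When $m=3$, we obtain a rich set by letting zero, one, or two members of $U$ switch from one given ballot to another with a different middle alternative.
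Also, two distinct ballots have the same code only if one is the reverse of the other.

\begin{proof}
Let $u=\theta+3$.
Then $n-u\ge3q/2-3$ and
\begin{equation}\label{eq:u}
\theta+u\ge q+4.
\end{equation}
We may assume $u\le n-1$, since otherwise the bound is trivial.
Suppose that $f^*$ has a safe manipulation with $|U|=u$, and let $Q$ be a gain.
By $(*)$, one of the two ballots gives a cycle at $Q$.
Label the alternatives so that it is $a\to b\to c\to a$.
Cyclic relabellings remain available below, as the argument does not depend on the identification of $X$ with $\mathbb Z_3$.

Write $ab$, $bc$, $ca$ for the three comparisons of this cycle.
For each comparison $e$, let $s_e\ge0$ be $q$ minus the number of known voters opposing $e$.
If exactly $s_e$ members of $U$ oppose $e$, then $i$ decides that pair.
If fewer do, $e$ holds under both ballots, and if more do, it fails under both.
If $e$ is not inverted and no member of $U$ opposes it, then it holds under both ballots, since it does so at $Q$.

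\medskip\noindent\emph{Case 1: at least $\theta$ known voters cast the same one of $cba$, $acb$, $bac$.}
We may assume that it is $cba$.
Then $s_{ab},s_{bc}\le q-\theta<u$.
Moreover, the outcome is $a$ whenever $a$ beats $b$ and $b$ beats $c$, by clause 1 or clause 2.
Since $Q$ is a gain, $ab$ or $bc$ must therefore be inverted.

If $bc$ is inverted, let $s_{bc}$ members of $U$ report $cba$ and the rest $bca$.
By \eqref{eq:u}, a majority ranks $a$ last, and $i$ decides whether $b$ or $c$ is the Condorcet winner.
Otherwise $ab$ is inverted.
Let $s_{ab}$ members report $bac$ and the rest $abc$.
Then $b$ beats $c$ under both ballots, and the outcome is whichever of $a,b$ voter $i$ ranks higher.
In both situations $(*)$ gives a loss.

\medskip
In the remaining cases, each of the three contrary rankings is cast by at most $\theta-1$ known voters.
Exactly one ranking opposes two given comparisons $e\ne e'$, and $|K|=2q-u$.
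Hence
\begin{equation}\label{eq:s}
s_e+s_{e'}\ge2q-(|K|+\theta-1)=4.
\end{equation}

\noindent\emph{Case 2: some inverted comparison $e$ has $s_e\le u$.}
We may assume that $e=ab$, and that $s_{bc}\ge1$ or $bc$ is not inverted.
Indeed, if $bc$ is inverted and $s_{bc}=0$, take $e=bc$ instead and note that $s_{ca}\ge4$.

We use completions at which exactly $s_{ab}$ members oppose $ab$, and $b$ beats $c$ under both ballots.
There the ballot ranking $b$ above $a$ makes $b$ the Condorcet winner.
Let $B$ be the other ballot.
By $(*)$, it suffices to find such a completion at which $B$ elects $a$.

If $s_{ca}<u$, let $s_{ab}$ members report $bac$ and the rest $abc$.
Then $B$ makes $a$ the Condorcet winner.

If $s_{ca}\ge u$, then at most $q-u\le\theta-4$ known voters oppose $ca$.
For $j=0,1,2$, define a completion as follows.
\begin{itemize}
\item If $s_{ab}\ge2$, let $j$ members report $bac$, let $s_{ab}-j$ report $bca$, and let the rest report $abc$.
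\item If $s_{ab}\le1$, let $j$ members report $cab$, let $s_{ab}$ report $bca$, and let the rest report $abc$. Here $s_{bc}\ge3$ by \eqref{eq:s}.
\end{itemize}
These completions have the required form and make up a rich set.
Choose the one whose checksum under $B$ is $a$.
Since $acb$ and $bac$ oppose $ca$, each is cast by at most $(\theta-4)+2+1<\theta$ voters.
Whichever clause applies, $B$ elects $a$.

\medskip\noindent\emph{Case 3: every inverted comparison $e$ has $s_e>u$.}
Each inverted comparison is then opposed by at most $q-u-1\le\theta-5$ known voters.
Every voter opposes some comparison.
If all three were inverted, we would have $2q-u\le3(q-u-1)$, contrary to $2u>q$.
Thus $R'$ is not the reverse of $R$, and $\kappa(R)\ne\kappa(R')$.

We may assume that $ca$ is inverted.
Start with all members of $U$ reporting $abc$, and form a rich set in one of the following ways, as \eqref{eq:s} permits.
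\begin{itemize}
\item If $s_{ab}\ge3$, let up to two members switch to $bca$.
\item If $s_{bc}\ge3$, let up to two members switch to $cab$.
\item If $s_{ab}=s_{bc}=2$, let one member choose among $abc$, $bca$, and $cab$.
\end{itemize}
On this set, both ballots give the cycle $a\to b\to c\to a$.

Clause 2 never applies there.
No member of $U$ casts a contrary ranking.
If one of the two ballots is contrary, then one of its two adjacent pairs is inverted, and that ballot opposes the cycle on both of these pairs.
So at most $\theta-5$ known voters share it.
Both ballots therefore elect the checksum.
The completion at which $R$ elects its own top is a loss, because $\kappa(R)\ne\kappa(R')$.

Every case contradicts safety, so $\rat(f^*)\ge n-u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii) and (iii)}

\begin{proof}
For $n\ge3$, a Condorcet-consistent rule is onto and non-dictatorial.
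By the Gibbard--Satterthwaite theorem, some voter gains by misreporting at some profile.
This is a safe manipulation with $U=\varnothing$, so $D(n,m)\le n-1$.

For the lower bounds, suppose that $f^\kappa$ has a safe manipulation, with $|U|=1$ if $m\ge5$ and $|U|=5$ otherwise.
(Part (ii) is trivial for $n\le5$.)
Either of the following gives a loss.
\begin{enumerate}
\item[(a)] There is a rich set on which $B_1$ gives the Condorcet winner $x$ and $B_2$ gives none, and there is $y$ below $x$ in $B_1$ and above $x$ in $B_2$.
Choose checksum $y$ under $B_2$ and apply $(*)$.
\item[(b)] There is a rich set on which neither ballot gives a Condorcet winner, and $\kappa(R)\ne\kappa(R')$.
Choose the checksum under $R$ to be the top of $R$.
\end{enumerate}
Apply Lemma~\ref{lem:cases}.
In the nonpivotal case a gain forces $\kappa(R)\ne\kappa(R')$, so it suffices to show that $\mathcal N$ is rich.

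\medskip\noindent\emph{At least five alternatives.}
Since $(m-2)!\ge m$, the ballots with given first and second entries form a rich set.
This gives (a) in the pivotal case.
In the nonpivotal case, $\mathcal N$ contains all ballots if the set $S$ of Lemma~\ref{lem:one} is empty, and all ballots beginning with that lemma's $y,x$ otherwise.

\medskip\noindent\emph{Four alternatives.}
If each of three members independently may swap one adjacent pair, the total number of disagreements with the reference ranking takes four consecutive values.
The resulting set is rich.
In the pivotal case, we obtain (a) by letting three members swap their last two entries.

In the nonpivotal case, fix $Q\in\mathcal N$ and consider $(R,Q)$.
Let $Z$ be the set of alternatives with exactly one blocker, and let $k=|Z|$.
In each pair within $Z$, one alternative blocks the other.
So at most $k-\binom k2$ members of $Z$ have their blocker outside $Z$.
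Hence $Z$ and its blockers comprise at most $2k-\binom k2\le3$ alternatives.
Let $d$ be another alternative.
It has two blockers, and every other alternative has a blocker different from $d$.

Move $d$ to the bottom of all five ballots in $Q$.
One of its two blockers, say $p$, is in third place in at most two of them.
Let three other members swap their last two entries freely.
Then $p$ still blocks $d$, and the margins among the other alternatives are unchanged.
This gives a rich subset of $\mathcal N$.

\medskip\noindent\emph{Three alternatives and even $n$.}
For $X=\{x,y,z\}$ and $0\le j\le5$, define a rich set $F(x,y,j)$ as follows.
Let $j$ members report $yxz$ and the rest $xyz$.
Allow two members to move $z$ up one place, taking them among the $xyz$ voters if $j\le3$ and among the $yxz$ voters otherwise.

For a given ballot of $i$, let $M_y,M_z$ be the margins of $x$ over $y,z$ when all of $U$ ranks $x$ first.
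Both are even.
On $F(x,y,j)$, the margin of $x$ over $y$ is $M_y-2j$.
Its margin over $z$ is $M_z$ if $j\le3$, and at least $M_z-4$ in any case.
If $x$ ties with one alternative and blocks the other, there is no Condorcet winner.

In the nonpivotal case, we are done if $\mathcal N$ contains all completions.
Otherwise some member of $\mathcal N$ is one adjacent swap away from a completion with a Condorcet winner $x$.
At that member, $x$ ties with an alternative $y$.
Thus $2\le M_y\le10$ and $M_z\ge2$.
Then $\mathcal N$ contains $F(x,y,M_y/2)$ if $M_z\ge6$, and $F(x,z,M_z/2)$ if $M_z\le4$.

In the pivotal case, compute the margins under $B_1$.
At $Q$, the margin of $x$ over $y$ is $2$, so $2\le M_y\le12$, and also $M_z\ge2$.
If $M_y\le8$ or $M_z\ge6$, then $F(x,y,M_y/2-1)$ gives (a).
Otherwise $M_y\ge10$ and $M_z\le4$.
On $F(x,z,j)$ with $j\le2$, alternative $x$ then beats $y$ under both ballots.
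If $\{x,z\}$ is not inverted, the codes of the two ballots differ, and $j=M_z/2$ gives (b).
If it is inverted, choose $j\in\{M_z/2-1,M_z/2\}$ so that the margin of $x$ over $z$ is $2$ under one ballot and $0$ under the other.
This gives (a), with $z$ in place of $y$ and the ballots relabelled if necessary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mono}}

\begin{proof}
(i) Let $n=2q+1$ and $|K|<q$, so that $U$ is a majority.
Take an inverted pair $\{x,y\}$.
Let all members of $U$ rank $x$ and $y$ in the first two places, ordered so that exactly $q$ voters other than $i$ prefer $x$ to $y$.
Then $i$ decides which of the two is the Condorcet winner, and $(*)$ gives a loss.

(ii) Let $h=\lfloor n/2\rfloor$ and $u=n-1-h$.
Since $n\ne4$, we have $2u\ge h+1$.
Suppose that there is no safe manipulation with $|K|=h$.

We first claim that \emph{if a set $G$ of $u$ voters reports $abc$ and $b$ beats $c$, then $c$ is not chosen}.
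Suppose that $c$ is chosen.
Change every ballot $acb$ to $cab$, which preserves these properties by monotonicity.
Every voter who now ranks $a$ above $b$ has them adjacent.
Swap them, one voter at a time, outside $G$.
At the end $b$ is the Condorcet winner.
Lowering $a$ cannot make it win, so at some step a voter $i\notin G$ changes her ballot from $B$ to $B'$ and the outcome changes from $c$ to $b$.

Take $U=G$, with the other ballots fixed as at this step.
No completion elects $a$ under $B$.
Otherwise, by raising $a$, we could obtain such a completion using only $abc$ and $acb$.
But that completion arises from the original one by raising $c$, so it elects $c$.
By monotonicity, no completion elects $a$ under $B'$ either, and any completion electing $b$ under $B$ elects $b$ under $B'$.
So the only possible effect of replacing $B$ by $B'$ is to change $c$ to $b$, and this effect occurs.
Since $B$ and $B'$ agree on $\{b,c\}$, one is a safe manipulation for a voter whose ranking is the other.
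This proves the claim, and its relabellings.

Now let a set $G$ of $u$ voters report $abc$, a set $H$ of $u$ voters report $bca$, and the rest report $cab$.
The majorities form the cycle $a\to b\to c\to a$.
The claim applied to $G$ excludes $c$, and its cyclic relabelling applied to $H$ excludes $a$.
So $b$ is chosen.
Change the ballots in $H$ to $bac$ one at a time.
At the end $a$ is the Condorcet winner, and by the claim $c$ is never chosen along the way.
Hence some $i\in H$ changes the outcome from $b$ to $a$.

Let $i$ have true ranking $bac$, and let her know the ballots at this step of $G$ and of $h-u\le u-1$ other members of $H$.
Under either report $bac$ or $bca$, these $h+1$ voters make $b$ beat $c$.
By the claim, $c$ is never chosen.
If $bca$ elects $a$, then so does $bac$, by monotonicity.
Thus reporting $bca$ has a gain and no loss, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}\label{app:many}

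\begin{proof}
\emph{The default.}
Fix $o\in X$ and let $Y=X\setminus\{o\}$.
Give the members of $Y$ distinct powers of two as weights.
The score of $x\in Y$ is its own weight plus the weights of the members of $Y$ that it dominates.
Scores are distinct.
Let $w(P)$ be the maximizer, which is dominated by no member of $Y$.
Define $g(P)=o$ if $o$ is undominated, and $g(P)=w(P)$ otherwise.
Since domination is transitive, $g(P)$ is undominated.
Raising an undominated $x\in Y$ weakly increases its score and changes no other score.
It therefore leaves $w$ unchanged or changes it to $x$.

\medskip\noindent\emph{The checksums.}
Partition $Y$ into blocks $Y_1,\dots,Y_4$, each of size at least $\beta=\lfloor(m-1)/4\rfloor\ge10$.
Let $M=2(m-1)^2$.
Then $(\beta-3)!\ge2(4\beta+3)^2\ge M$, by induction from $5040\ge3698$.
Code a ranking of $Y_\ell$ by its position in the lexicographic list of the rankings of $Y_\ell$ with the same first three entries.
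Let $\sigma_\ell(P)\in\mathbb Z_M$ be the sum of the codes of the ballots restricted to $Y_\ell$.

Label the elements of $\mathbb Z_M$ bijectively by triples
\[
(\text{name},\text{pointer},\text{bit})\in Y\times Y\times\{0,1\},
\]
so that elements with the same name are consecutive.
Through $\sigma_\ell(P)$, each block names an alternative and has a pointer and a bit.

For $y\in Y$, consider the three blocks not containing $y$, and let $p,p'$ be the pointers of the first two.
Let $\pi$ be the number of voters ranking $p$ above $p'$ if $p,p',y$ are distinct, and let $\pi=0$ otherwise.
We say that $y$ \emph{passes} if $\pi$ plus the bits of these three blocks is even.
This depends only on the restriction of $P$ to $Y\setminus\{y\}$.

\medskip\noindent\emph{The rule.}
An alternative $y\in Y$ is \emph{nominated} if
\begin{itemize}
\item it is undominated,
\item every block containing neither $y$ nor $g(P)$ names $y$, and
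\item it passes, or $g(P)\ne o$.
\end{itemize}
Any three alternatives are avoided by some block, so at most one alternative is nominated.
Let $f$ choose the Condorcet winner if there is one, otherwise the nominated alternative if there is one, and otherwise $g(P)$.
This rule is Condorcet consistent, anonymous, and Pareto efficient.

\medskip\noindent\emph{Monotonicity.}
Let $P'$ arise by raising $x=f(P)$.
Raising $x$ keeps it a Condorcet winner if it was one and creates no other.
So we may assume that neither profile has one.

Suppose that nothing is nominated at $P$.
Then $x=g(P)=g(P')$.
No other alternative becomes undominated.
The names required in the second condition are unchanged, and so is passing if $x=o$.
Thus no alternative other than $x$ is nominated at $P'$, and $f(P')=x$.

Suppose that $x$ is nominated at $P$.
It remains undominated, and neither its passing nor the checksums outside its block change.
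If $g(P)=o$ or $g(P')=g(P)$, it therefore remains nominated.
Otherwise $g(P')=x$.
For any $y\ne x$, a block avoiding $x$, $y$, and $g(P)$ still names $x$, so $y$ is not nominated at $P'$.
Again $f(P')=x$.

\medskip\noindent\emph{What one voter controls.}
Let $|U|=1$, and prescribe an initial segment of the unseen ballot containing at most three members of $Y$.
List the remaining members of $Y$ block by block, followed by $o$ if it has not been placed.
Fix a ballot of $i$.
By choosing the orders within the blocks, we can give the four checksums any values, because $(\beta-3)!\ge M$.

We can also make a given $y$ pass or fail after fixing all names and pointers, the bit of $y$'s block, and the bit of one other block.
Indeed, one of the two remaining blocks does not contain two distinct alternatives $p,p'$ of $y$'s test.
Reordering it so as to change only its bit leaves $\pi$ unchanged.

Now suppose that there is a safe manipulation with $|U|=1$, and apply Lemma~\ref{lem:cases}.

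\medskip\noindent\emph{The pivotal case.}
Begin $Q'$ with $x,y$ in the order of $Q$.
Then $B_1$ elects $x$.
Under $B_2$ there is no Condorcet winner, and $y$ is undominated because $B_2$ ranks it above $x$.
If $y\ne o$, make all blocks name $y$ under $B_2$ and make $y$ pass.
If $y=o$, give the four blocks different names, so that nothing is nominated.
Then $B_2$ elects $y$, and $(*)$ gives a loss.

\medskip
In the nonpivotal case, fix a gain $Q\in\mathcal N$.
The set $S$ of Lemma~\ref{lem:one} is the same for both ballots.
Take $x,y$ from that lemma, applied to $R$ and $Q$.
Every ballot ranking $y$ above $x$ and $x$ above the rest of $S$ lies in $\mathcal N$.
If $S=\varnothing$, all ballots lie in $\mathcal N$, and $x,y$ are to be omitted below.

\medskip\noindent\emph{The nonpivotal case with an inverted pair $\{p,p'\}\subseteq Y$.}
Choose a block $Y_k$ avoiding this pair.
If $R$ ranks some member of $Y_k$ above $o$, let $t$ be the highest member of $Y_k$ in $R$ and let $B_1=R$.
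Otherwise let $t$ be the lowest and let $B_1=R'$.
In both cases, a completion $Q'$ is a loss if
\begin{equation}\label{eq:goal}
f(B_1,Q')=t,\qquad f(B_2,Q')\in\{o\}\cup(Y_k\setminus\{t\}).
\end{equation}

Begin $Q'$ with the members of $\{o,t\}\setminus S$, followed by $y$ if it has not been placed, and then $x$.
Then $Q'\in\mathcal N$.
If both $o$ and $t$ lie outside $S$, put $o$ first when $B_1$ ranks $t$ above $o$.
Otherwise put $t$ first, noting that both ballots then rank $o$ above $t$.
Together with Lemma~\ref{lem:one}, this ensures that $o$ is undominated under both ballots and that $t$ is undominated under $B_1$.
In particular, the default is $o$ under both.

Make $Y_k$ name $t$ under $B_2$, so that nothing outside $Y_k$ is nominated under $B_2$.
The differences $\Delta_\ell=\sigma_\ell(B_2,Q')-\sigma_\ell(B_1,Q')$ do not depend on $Q'$.

If $\Delta_\ell=0$ for all $\ell\ne k$, make these three blocks name $t$, give the first two the pointers $p,p'$, and make $t$ pass under $B_1$.
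Under $B_2$, the count $\pi$ differs by one, so $t$ fails.

If $\Delta_\ell\ne0$ for some $\ell\ne k$, choose $\sigma_\ell$ to name $t$ under $B_1$ but not under $B_2$.
This is possible because a nonempty proper interval of $\mathbb Z_M$ is not invariant under a nonzero translation.
Make the other two blocks name $t$ under $B_1$, and make $t$ pass under $B_1$.

Either way, $t$ is nominated under $B_1$ and not under $B_2$, which proves \eqref{eq:goal}.

\medskip\noindent\emph{The nonpivotal case when the two ballots agree on $Y$.}
Let $B_1$ be the ballot in which $o$ is lower.
The checksums, passing, and $w$ are the same under both ballots.
Call $v$ \emph{crossed} if it is above $o$ in $B_1$ and below $o$ in $B_2$.
By $(*)$, a completion at which $B_1$ elects a crossed alternative and $B_2$ elects $o$ is a loss.

If $o$ is dominated at $Q$ under both ballots, the undominated alternatives are the same under both.
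So are the outcomes, although $Q$ is a gain.

If $o$ is undominated at $Q$ under both ballots, at most one alternative $v$ meets the second and third conditions for nomination.
The outcomes can differ only if $v$ is undominated under $B_1$ and dominated by $o$ under $B_2$.
Then $v$ is crossed, $B_1$ elects $v$, and $B_2$ elects $o$, so $Q$ is a loss.

It remains that $o$ is dominated at $(B_1,Q)$ and undominated at $(B_2,Q)$.
Choose an undominated $v$ that dominates $o$ at $(B_1,Q)$.
It is crossed.
Begin $Q'$ with the members of $\{x,y,v,o\}$ in the order of $Q$.
Then $Q'\in\mathcal N$, since $x$ remains the highest member of $S$ and $y$ precedes it.
Anything above $v$ or $o$ in $Q'$ is also above that alternative in $Q$.
Hence $v$ is undominated and dominates $o$ at $(B_1,Q')$, while $o$ is undominated at $(B_2,Q')$.
Make all blocks name $v$, and make $v$ fail.
Under $B_1$ the default is not $o$, so $v$ is nominated.
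Under $B_2$ nothing is nominated, and $o$ is chosen.
This is a loss.

Thus $\rat(f)\ge n-1$, and equality follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:smith}}

\begin{proof}
Fix a set $Y$ of three alternatives.
Define a rule $f_Y$ on $Y$ by appending the other alternatives to each ballot in a fixed order and applying $f$.
It is Condorcet consistent, and it is monotonic if $f$ is.
Take a safe manipulation of $f_Y$ with $|K|\ge(n-1)/2$, and extend the known ballots and both ballots of $i$ in the same way.
The voters in $K\cup\{i\}$ form a majority, so $Y$ is dominant at every completion.
By Smith independence, the outcome is that of $f_Y$ on the restricted profile, and the manipulation remains safe.
Apply this with $|K|=\lfloor3(n-1)/4\rfloor$ from Theorem~\ref{thm:main}(i), or with $|K|=(n-1)/2$ from Theorem~\ref{thm:mono}(ii).
Theorem~\ref{thm:mono}(i) gives equality in the monotonic case.
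\end{proof}

\begin{thebibliography}{99}

\bibitem[Alon et~al.(2011)]{AFPT11}
N.~Alon, F.~Fischer, A.~Procaccia, and M.~Tennenholtz (2011).
Sum of us: Strategyproof selection from the selectors.
\emph{Proceedings of TARK XIII}, 101--110.

\bibitem[Berker et~al.(2026)]{B26}
R.~E. Berker, V.~Conitzer, E.~Hartman, J.~Liu, and C.~Oesterheld (2026).
How many votes is a lie worth? Measuring strategyproofness through resource augmentation.
arXiv:2602.22838.

\bibitem[Conitzer et~al.(2011)]{CWX11}
V.~Conitzer, T.~Walsh, and L.~Xia (2011).
Dominating manipulations in voting with partial information.
\emph{Proceedings of the 25th AAAI Conference on Artificial Intelligence}, 638--643.

\bibitem[G\"ardenfors(1976)]{Ga76}
P.~G\"ardenfors (1976).
Manipulation of social choice functions.
\emph{Journal of Economic Theory} 13, 217--228.

\bibitem[Gibbard(1973)]{G73}
A.~Gibbard (1973).
Manipulation of voting schemes: A general result.
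\emph{Econometrica} 41, 587--601.

\bibitem[Hartman et~al.(2025)]{HST25}
E.~Hartman, E.~Segal-Halevi, and B.~Tao (2025).
It's not all black and white: Degree of truthfulness for risk-avoiding agents.
\emph{Proceedings of the 26th ACM Conference on Economics and Computation}, 996--1016.
arXiv:2502.18805.

\bibitem[Holzman and Moulin(2013)]{HM13}
R.~Holzman and H.~Moulin (2013).
Impartial nominations for a prize.
\emph{Econometrica} 81, 173--196.

\bibitem[Satterthwaite(1975)]{S75}
M.~A. Satterthwaite (1975).
Strategy-proofness and Arrow's conditions: Existence and correspondence theorems for voting procedures and social welfare functions.
\emph{Journal of Economic Theory} 10, 187--217.

\bibitem[Sinay and Gonen(2026)]{SG26}
D.~Sinay and R.~Gonen (2026).
Trading proportionality for strategic robustness in multi-winner approval voting.
arXiv:2607.24676.

\bibitem[Yoshimura(2026)]{Y26}
T.~Yoshimura (2026).
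Safe manipulation of tops-only voting rules.
arXiv:2611.18282.

\end{thebibliography}
\end{document}
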